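\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{rem}[df]{Remark}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\textit{Proof.} }
\newcommand{\I}{\sqrt{-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A Curvature Flow Preserving Generalized Complex Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a curvature flow on every compact generalized complex manifold which preserves integrability.
It contains symplectic curvature flow, pluriclosed flow and generalized K\"ahler-Ricci flow.
We give obstructions to long time existence which do not involve the full curvature tensor.
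We also prove that symplectic curvature flow is not a gradient flow, and hence that no flow extending it is one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Streets and Tian extended K\"ahler-Ricci flow to non-K\"ahler geometry in two directions.
Symplectic curvature flow \cite{STsymp} deforms an almost K\"ahler structure $(g,J,\omega)$ by
\begin{equation}\label{symp}
\begin{aligned}
\partial_t g&=-2Ric+\tfrac12B^1-B^2,\\
\partial_t J&=\triangle J-J(D_pJ)(D_pJ)+[Ric,J],
\end{aligned}
\end{equation}
where $B^1(X,Y)=g((D_XJ)E_p,(D_YJ)E_p)$ and $B^2(X,Y)=g((D_pJ)X,(D_pJ)Y)$. Our conventions are listed in Section \ref{pre}.
Pluriclosed flow \cite{STpluri}\cite{STreg} deforms a Hermitian metric with $dd^c\omega=0$ by its Bismut-Ricci form,
\begin{equation}\label{pluri}
\partial_t\omega=-2\rho_B^{(1,1)}.
\end{equation}
After a gauge transformation it preserves generalized K\"ahler structures \cite{STgk}, and the result is called generalized K\"ahler-Ricci flow.

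Dai \cite{Dai} found a flow of almost Hermitian structures which preserves the integrability of $J$ and restricts to (\ref{symp}) and, up to gauge, to (\ref{pluri}). He proved that $|Rm|+|DJ|$ is unbounded at a finite singular time. He later classified the natural second order flows of almost Hermitian structures \cite{Dai2}. For other flows in this setting, see \cite{FFLMS}\cite{FS}\cite{KT}.

The problem behind \cite{Dai}, which is credited there to Tian, is to find a curvature flow preserving generalized complex structures in the sense of Hitchin \cite{H} and Gualtieri \cite{G}. A flow of a single pair $(g,J)$ reaches the symplectic and the complex ones. Generalized K\"ahler-Ricci flow needs a second integrable structure, which need not exist. To our knowledge, no such flow has been given on an arbitrary generalized complex manifold. In this paper we construct one.

Fix a closed $3$-form $H_0$ on $M^{2n}$. By a \emph{structure} we mean $s=(g,b,J_+,J_-)$, where $g$ is a metric, $b$ is a $2$-form and $J_\pm$ are $g$-orthogonal almost complex structures. It determines the subbundles
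\[
\ell_\pm=\{X+(b\pm g)(X,\cdot):X\in T^{1,0}_{J_\pm}\},\qquad L_1=\ell_+\oplus\ell_-,\qquad L_2=\ell_+\oplus\overline{\ell_-}
\]
of $(TM\oplus T^*M)\otimes\mathbb C$. Here $L_1,L_2$ are the $\I$-eigenbundles of a compatible pair of generalized almost complex structures. Integrability means involutivity for the $H_0$-twisted Courant bracket. Every generalized complex structure is the $L_1$ of some $s$, by reducing $U(n,n)$ to $U(n)\times U(n)$; see \cite{G}. Put
\[
H=H_0+db,\qquad \nabla^\pm=D\pm\tfrac12g^{-1}H,\qquad \xi^\pm_X=\tfrac12J_\pm\nabla^\pm_XJ_\pm,\qquad \dv\xi^\pm=(\nabla^\pm_p\xi^\pm)_{E_p},
\]
\[
Q(X,Y)=-4\,g(\xi^+_{E_p}X,E_q)\,g(\xi^-_{E_q}Y,E_p),\qquad h=-2Ric+\tfrac12H^2-d^*H+Q.
\]
Our flow is
\begin{equation}\label{flow}
\begin{aligned}
\partial_t(g+b)&=h,\\
\partial_tJ_+&=[\dv\xi^+-\tfrac12h,\,J_+],\\
\partial_tJ_-&=[\dv\xi^--\tfrac12h^t,\,J_-].
\end{aligned}
\end{equation}
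It couples generalized Ricci flow \cite{GS} to two harmonic flows of almost complex structures \cite{HL}, with one interaction term $Q$. Let $\rho_+\in2\pi c_1(M,J_+)$ be the Ricci form of the Hermitian connection $\nabla^+-\xi^+$.

\begin{thm}\label{main}
Let $M$ be compact. Every structure is the initial value of a unique smooth solution of (\ref{flow}) on some interval $[0,\epsilon)$. If one of $L_1,L_2,\ell_+,\ell_-$ is involutive at $t=0$, it remains involutive as long as the solution exists. If this bundle is $W=L_1$, $L_2$ or $\ell_+$, then
\begin{equation}\label{class}
W_t=\Phi_t\big(e^{2\I\,\Omega_t}W_0\big),\qquad \Omega_t=\int_0^t(\phi_{t'}^{-1})^*\rho_+(t')\,dt',
\end{equation}
where $\Phi_t$ is an automorphism of the Courant bracket, composed of the pull-back by a diffeomorphism $\phi_t$ and a real $B$-field transformation. In particular, (\ref{flow}) preserves generalized complex structures and, up to diffeomorphism, their type at every point. Moreover:
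\begin{enumerate}
\item[(i)] If $H_0=0$, $b=0$ and $(g,J_+=-J_-)$ is almost K\"ahler initially, then (\ref{flow}) is symplectic curvature flow.
\item[(ii)] If $J_+=J_-=J$ is integrable and $H^{3,0}=0$ initially, then $J_+(t)=J_-(t)=\phi_t^*J$.
\item[(iii)] If $J_+$ is integrable and $H=-d^c\omega_+$ initially, then, whatever $J_-$ is, $(g,J_+)$ is the pull-back by $\phi_t$ of pluriclosed flow.
\item[(iv)] If the initial structure is generalized K\"ahler, then (\ref{flow}) is generalized K\"ahler-Ricci flow.
\end{enumerate}
\end{thm}

Items (i)--(iii) are the properties of Dai's flow. The two flows are different equations in general, since for us $H$ is an independent datum. In the generalized K\"ahler case, a description of the flow like (\ref{class}) is due to Gibson and Streets \cite{GiS}; see also \cite{G2}. Ricci forms of pairs with only one integrable member were studied by Goto \cite{Go}.

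Next, we give two obstructions to long time existence.

\begin{thm}\label{main2}
Let $M$ be compact, and suppose a solution of (\ref{flow}) has maximal existence time $T<+\infty$. Then
\begin{enumerate}
\item[(a)] $\displaystyle\int_0^T\sup_M\big(|\partial_tg|+|\partial_tb|+|\partial_tJ_+|+|\partial_tJ_-|\big)\,dt=+\infty$,
\item[(b)] $\displaystyle\sup_{[0,T)\times M}\big(|Ric|+|H|+|DJ_+|+|DJ_-|\big)=+\infty$.
\end{enumerate}
For symplectic curvature flow, with Chern-Ricci form $\rho$, we have $\int_0^T\sup_M(|\rho|+|Ric^{-J}|)\,dt=+\infty$.
\end{thm}

Part (b) has $Ric$ where \cite[Theorem 1.3]{Dai} has $Rm$, as in \v Se\v sum's theorem for Ricci flow \cite{Se}. Since $|\rho|\le C|Rm|$ on an almost K\"ahler manifold, the last assertion strengthens the criterion $\sup|Rm|=+\infty$ of \cite{STsymp}. For pluriclosed flow, compare \cite{STreg}.

Ricci flow \cite{Pe} and pluriclosed flow \cite{STreg} are gradient flows modulo diffeomorphisms. Dai \cite{Dai} asked whether symplectic curvature flow is one too, and hoped that a unified flow would suggest the functional. The answer is negative, even if the functional and the inner product are allowed to be nonlocal (Definition \ref{grad}).

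\begin{thm}\label{main3}
Let $\Sigma$ be the mapping torus of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ acting on $T^2$, and let $n\ge3$. On $\Sigma\times\Sigma\times T^{2n-6}$, symplectic curvature flow is not a gradient flow modulo diffeomorphisms. The same holds for every flow that restricts to it on almost K\"ahler structures, including Dai's flow and (\ref{flow}).
\end{thm}

Here is an outline of the proofs. For Theorem \ref{main}, we work with the structure functions of the Courant bracket in a unitary frame, a device taken from double field theory \cite{GMNP}. The term $Q$ reverses the sign of one quadratic term in the generalized Ricci tensor. As a result, the velocity of $W$ is a bracket with a local section, plus the divergence of the obstruction to involutivity. This obstruction then solves a linear heat equation. Existence and Theorem \ref{main2} follow from a lower bound for the existence time that is stable under $C^0$ perturbations, proved by the method of Simon \cite{Si}. For Theorem \ref{main3}, we find a stationary solution at which the linearized flow has a non-real eigenvalue.

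Section \ref{pre} collects the identities for the Courant bracket, and Section \ref{secmain} contains the main calculations. Theorem \ref{main} is proved in Section \ref{pf1}, and Theorems \ref{main2} and \ref{main3} in Section \ref{pf23}.

\section{Preliminaries}\label{pre}
\noindent\textbf{Convention:}\\
(i) $M$ is connected and has no boundary. $D$ is the Levi-Civita connection, $E_p$ is a real orthonormal frame, and $D_p=D_{E_p}$. Repeated indices are summed.\\
(ii) A $2$-tensor $h$ is identified with an endomorphism by $g(hX,Y)=h(X,Y)$. Its transpose is $h^t$, and $h^{-J}=\frac12(h-h(J\cdot,J\cdot))$.\\
(iii) $\omega=g(J\cdot,\cdot)$, $d^c\omega=-d\omega(J\cdot,J\cdot,J\cdot)$, $H^2(X,Y)=H(X,E_p,E_q)H(Y,E_p,E_q)$, and $d^*H=-(D_pH)(E_p,\cdot,\cdot)$.\\
(iv) Tensors and brackets are extended complex multilinearly.

\medskip
On $\T=TM\oplus T^*M$, with projection $\pi$ to $TM$, we use
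\[
\langle X+\lambda,Y+\mu\rangle=\tfrac12(\lambda(Y)+\mu(X)),\qquad
[X+\lambda,Y+\mu]=[X,Y]+L_X\mu-\iota_Yd\lambda+\iota_Y\iota_XH_0.
\]
We recall the standard properties \cite{G}\cite{GS}. The operator $[u,\cdot]$ is a derivation of the bracket and of the pairing, $\pi$ preserves brackets, $[u,v]+[v,u]=2d\langle u,v\rangle$, and
\begin{equation}\label{leib}
[u,fv]=f[u,v]+(\pi(u)f)v,\qquad [fu,v]=f[u,v]-(\pi(v)f)u+2\langle u,v\rangle df.
\end{equation}
For a $2$-form $B$, the map $e^B(X+\lambda)=X+\lambda+\iota_XB$ carries the bracket twisted by $H_0+dB$ to the bracket twisted by $H_0$.

Given a structure, write $X^\pm=X+(b\pm g)(X,\cdot)$. Then $\langle X^\pm,Y^\pm\rangle=\pm g(X,Y)$ and $\langle X^+,Y^-\rangle=0$. The Koszul formula gives the well-known identities
\begin{equation}\label{bis}
\langle[X^-,Y^+],Z^+\rangle=g(\nabla^+_XY,Z),\qquad \langle[X^+,Y^-],Z^-\rangle=-g(\nabla^-_XY,Z),
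\end{equation}
and, if $X,Y,Z$ have constant inner products,
\begin{equation}\label{ppp}
\langle[X^+,Y^+],Z^+\rangle=g(D_XY,Z)+g(D_YZ,X)+g(D_ZX,Y)+\tfrac12H(X,Y,Z).
\end{equation}

Let $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$ be local unitary frames of $T^{1,0}_{J_+}$ and $T^{1,0}_{J_-}$. Put $e_i=X_i^+$ and $e_\alpha=Y_\alpha^-$. The letters $i,j,k,l$ always refer to $\ell_+$, and $\alpha,\beta,\gamma$ to $\ell_-$. Capital indices run over all of $e_i,e_{\bar i},e_\alpha,e_{\bar\alpha}$ and are raised with the pairing, so that
\[
U^SV_S=U_kV_{\bar k}+U_{\bar k}V_k-U_\gamma V_{\bar\gamma}-U_{\bar\gamma}V_\gamma .
\]
Define
\[
F_{ABC}=\langle[e_A,e_B],e_C\rangle,\qquad \partial_A=\pi(e_A),\qquad f_A=\dv_g\pi(e_A),\qquad \delta_A=\partial_A+f_A.
\]
Since the frame has constant inner products, $F$ is totally skew.

\begin{lem}\label{ids}
We have
\begin{align}
\partial_AF_{BCP}-\partial_BF_{ACP}+\partial_CF_{ABP}-\partial_PF_{ABC}
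&=F_{AB}{}^SF_{SCP}-F_{AC}{}^SF_{SBP}+F_{BC}{}^SF_{SAP},\label{jac}\\
\partial_Af_B-\partial_Bf_A&=\delta^SF_{ABS}.\label{div}
\end{align}
For a local section $u$ with $u_A=\langle u,e_A\rangle$,
\begin{equation}\label{uab}
u_{AB}:=\langle[u,e_A],e_B\rangle=\partial_Bu_A-\partial_Au_B+F_{AB}{}^Su_S.
\end{equation}
For a skew array $K_{AB}$, let $\Lambda(K)_{ABC}$ be the cyclic sum of $\partial_AK_{BC}+K_A{}^SF_{SBC}$. If the frame moves with $\langle\partial_te_A,e_B\rangle=K_{AB}$, then $\partial_tF=\Lambda(K)$. If $K_{AB}=u_{AB}$, then $\Lambda(K)_{ABC}=\pi(u)F_{ABC}$.
\end{lem}
\pf
Pair the identity $[e_A,[e_B,e_C]]=[[e_A,e_B],e_C]+[e_B,[e_A,e_C]]$ with $e_P$ and use (\ref{leib}) to get (\ref{jac}). Taking the divergence of $[\partial_A,\partial_B]=F_{AB}{}^S\partial_S$ gives (\ref{div}). Formula (\ref{uab}) follows from (\ref{leib}). So does
\[
\Lambda(K)_{ABC}=\langle[Ke_A,e_B],e_C\rangle+\langle[e_A,Ke_B],e_C\rangle+\langle[e_A,e_B],Ke_C\rangle,\qquad Ke_A=K_A{}^Se_S.
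\]
The last two assertions follow from this, the second because $[u,\cdot]$ is a derivation.
\qed

\medskip
For an isotropic subbundle $W$, the restriction of $\langle[\cdot,\cdot],\cdot\rangle$ to $W\times W\times W^\perp$ is a tensor by (\ref{leib}). We denote it by $\tau_W$. It vanishes exactly when $W$ is involutive. We have $L_1^\perp=L_1$ and $\ell_+^\perp=\ell_+\oplus\ell_-\oplus\overline{\ell_-}$, so the components are
\[
\tau_{L_1}:\ F_{ijk},\ F_{ij\alpha},\ F_{i\alpha\beta},\ F_{\alpha\beta\gamma};\qquad\quad
\tau_{\ell_+}:\ F_{ijk},\ F_{ij\alpha},\ F_{ij\bar\alpha}.
\]
In particular, $L_1$ and $L_2$ are both involutive, that is, $s$ is generalized K\"ahler, if and only if $\ell_+$ and $\ell_-$ are both involutive. Note also that $\xi^\pm_Z$ is skew and anticommutes with $J_\pm$, and that $\xi^\pm_ZV=(\nabla^\pm_ZV)^{0,1}$ for $V$ of type $(1,0)$. The next lemma is known \cite{G}\cite{GS}.

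\begin{lem}\label{inv}
(a) $\ell_\pm$ is involutive if and only if $J_\pm$ is integrable and $H=\mp d^c\omega_\pm$. In that case $\xi^\pm=0$.\\
(b) If $H_0=0$, $b=0$ and $J_+=-J_-$, then $L_1=e^{-\I\omega_+}T_{\mathbb C}M$, which is involutive if and only if $d\omega_+=0$.\\
(c) If $J_+=J_-=J$, then $L_1$ is involutive if and only if $J$ is integrable and $H^{3,0}=0$.
\end{lem}
\pf
We have $\ell_\pm=e^{b\mp\I\omega_\pm}T^{1,0}_{J_\pm}$. This is involutive if and only if $J_\pm$ is integrable and $H\mp\I d\omega_\pm$ has no $(3,0)$ or $(2,1)$ part, which gives the condition in (a). By (\ref{bis}), the components of $\xi^\pm$ are, up to sign, components of $\tau_{\ell_\pm}$ and their conjugates. Part (b) follows from the same description of $\ell_\pm$. In (c), $L_1=e^b(T^{1,0}\oplus\Lambda^{0,1})$.
\qed

\section{Main Calculations}\label{secmain}
The flow (\ref{flow}) is invariant under each of the substitutions
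\begin{equation}\label{sym}
J_+\mapsto-J_+,\qquad J_-\mapsto-J_-,\qquad (H_0,b,J_+,J_-)\mapsto(-H_0,-b,J_-,J_+),
\end{equation}
the last of which replaces $h$ by $h^t$. The second exchanges $L_1$ and $L_2$. The third, together with $X+\lambda\mapsto X-\lambda$, exchanges $\ell_+$ and $\ell_-$. So it is enough to study $W=L_1$ and $W=\ell_+$.

Along the flow, we move the frames by
\[
\partial_tX_i=(\dv\xi^+-\tfrac12h)X_i,\qquad \partial_tY_\alpha=(\dv\xi^--\tfrac12h^t)Y_\alpha.
\]
Since $\dv\xi^\pm$ is skew, they remain unitary frames of type $(1,0)$. This also shows that the right side of (\ref{flow}) is tangent to the space of structures. Differentiating $e_i=X_i+(b+g)(X_i,\cdot)$ and $e_\alpha=Y_\alpha+(b-g)(Y_\alpha,\cdot)$, we find that $K_{AB}=\langle\partial_te_A,e_B\rangle$ satisfies
\begin{equation}\label{K}
K_{ij}=g((\dv\xi^+)X_i,X_j),\qquad K_{i\alpha}=\tfrac12h(X_i,Y_\alpha),\qquad K_{\alpha\beta}=-g((\dv\xi^-)Y_\alpha,Y_\beta).
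\end{equation}

Define a local section $a$ of $\T\otimes\mathbb C$ by
\[
a_A=F_{Ak\bar k}+\varepsilon_Af_A,\qquad \varepsilon_j=1,\quad\varepsilon_{\bar j}=-1,\quad\varepsilon_\alpha=\varepsilon_{\bar\alpha}=0.
\]
We write $A\in W$ for $e_A\in W$. The symbol $O(\tau_W)$ denotes a linear combination of the components of $\tau_W$ with smooth coefficients, and $O(\tau_W,\partial\tau_W)$ also allows their first spatial derivatives. The following identity is the heart of the paper.

\begin{lem}\label{key}
Let $W=L_1$ or $\ell_+$. For $A\in W$ and $B\in W^\perp$,
\[
K_{AB}=a_{AB}+2\partial_{\bar k}F_{ABk}+O(\tau_W).
\]
\end{lem}
\pf
We write $\equiv$ for equality modulo terms with a factor of type $F_{ijk}$ or $F_{ij\alpha}$. Such terms are $O(\tau_W)$ for both choices of $W$. Put
\[
r_{AB}=F_{Ak\bar\gamma}F_{B\gamma\bar k}+F_{Ak\gamma}F_{B\bar\gamma\bar k}.
\]
Let $A,B\in L_1$. Then
\[
F_{Ak}{}^SF_{SB\bar k}=F_{Akl}F_{\bar lB\bar k}-F_{Ak\bar l}F_{Bl\bar k}+r_{AB}.
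\]
The first term on the right is $\equiv0$, and the second is symmetric in $A,B$. So (\ref{uab}), together with (\ref{jac}) for $(C,P)=(k,\bar k)$, gives
\begin{equation}\label{aab}
a_{AB}\equiv\delta_kF_{AB\bar k}-\delta_{\bar k}F_{ABk}+\varepsilon_A\partial_Bf_A-\varepsilon_B\partial_Af_B+r_{AB}-r_{BA}.
\end{equation}
We compare this with the three expressions in (\ref{K}).

\emph{The component $K_{ij}$.} By (\ref{bis}), the $1$-form $Z\mapsto g(\xi^+_ZX_i,X_j)$ takes the values $F_{\gamma ij}$ and $F_{\bar\gamma ij}$ on $Y_\gamma$ and $Y_{\bar\gamma}$. Moreover $(\nabla^+_{Y_\gamma}X_i)^{1,0}=F_{\gamma i\bar k}X_k$, and likewise for $\bar\gamma$. The Leibniz rule gives
\begin{align*}
K_{ij}&=\delta_\gamma F_{\bar\gamma ij}+\delta_{\bar\gamma}F_{\gamma ij}
-F_{\gamma i\bar k}F_{\bar\gamma kj}-F_{\bar\gamma i\bar k}F_{\gamma kj}-F_{\gamma j\bar k}F_{\bar\gamma ik}-F_{\bar\gamma j\bar k}F_{\gamma ik}\\
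&=\delta_\gamma F_{ij\bar\gamma}+\delta_{\bar\gamma}F_{ij\gamma}+r_{ij}-r_{ji}.
\end{align*}
On the other hand, by (\ref{div}),
\[
\partial_jf_i-\partial_if_j=-\delta_kF_{ij\bar k}-\delta_{\bar k}F_{ijk}+\delta_\gamma F_{ij\bar\gamma}+\delta_{\bar\gamma}F_{ij\gamma}.
\]
Inserting this in (\ref{aab}), we get $K_{ij}\equiv a_{ij}+2\delta_{\bar k}F_{ijk}$.

\emph{The component $K_{i\alpha}$.} Let $Ric^+(Y,X)=\tr(Z\mapsto R^+(Z,Y)X)$ be the Ricci tensor of $\nabla^+$. It equals $(Ric-\frac14H^2+\frac12d^*H)(X,Y)$ \cite{GS}, so
\[
K_{i\alpha}=-Ric^+(Y_\alpha,X_i)+\tfrac12Q(X_i,Y_\alpha).
\]
Take the trace in a frame with $\nabla^+_YE_p=0$ at the given point, where $[E_p,Y]=\nabla^-_{E_p}Y$. This gives the formula (compare \cite{SV})
\[
Ric^+(Y,X)=\dv(\nabla^+_YX)-Y(\dv X)-\tr\big(Z\mapsto\nabla^+_{\nabla^-_ZY}X\big).
\]
For $X=X_i$ and $Y=Y_\alpha$, by (\ref{bis}), the last trace is
\[
-F_{k\alpha\gamma}F_{\bar\gamma i\bar k}-F_{k\alpha\bar\gamma}F_{\gamma i\bar k}-F_{\bar k\alpha\gamma}F_{\bar\gamma ik}-F_{\bar k\alpha\bar\gamma}F_{\gamma ik}=-r_{\alpha i}-r_{i\alpha}.
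\]
Hence
\[
-Ric^+(Y_\alpha,X_i)=\delta_kF_{i\alpha\bar k}+\delta_{\bar k}F_{i\alpha k}+\partial_\alpha f_i-r_{i\alpha}-r_{\alpha i}.
\]
By type and (\ref{bis}),
\[
\tfrac12Q(X_i,Y_\alpha)=-2g(\xi^+_{Y_{\bar\gamma}}X_i,X_k)\,g(\xi^-_{X_{\bar k}}Y_\alpha,Y_\gamma)=2F_{ik\bar\gamma}F_{\alpha\gamma\bar k}\equiv2r_{i\alpha}.
\]
Adding these and comparing with (\ref{aab}), we get $K_{i\alpha}\equiv a_{i\alpha}+2\delta_{\bar k}F_{i\alpha k}$.

\emph{The component $K_{\alpha\beta}$.} This is needed only for $W=L_1$, when $F_{k\alpha\beta}=O(\tau_W)$. Computing as for $K_{ij}$,
\begin{align*}
K_{\alpha\beta}&=\delta_kF_{\bar k\alpha\beta}+\delta_{\bar k}F_{k\alpha\beta}+F_{k\alpha\bar\gamma}F_{\bar k\gamma\beta}+F_{k\beta\bar\gamma}F_{\bar k\alpha\gamma}+O(\tau_W)\\
&=\delta_kF_{\alpha\beta\bar k}+\delta_{\bar k}F_{\alpha\beta k}+r_{\alpha\beta}-r_{\beta\alpha}+O(\tau_W).
\end{align*}
By (\ref{aab}), this is $a_{\alpha\beta}+2\delta_{\bar k}F_{\alpha\beta k}+O(\tau_W)$.

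For $W=\ell_+$ we also need $K_{i\bar\alpha}$. It is obtained from $K_{i\alpha}$ by $J_-\mapsto-J_-$, which changes neither $a$ nor $\tau_{\ell_+}$. Finally, in every case $F_{ABk}$ is a component of $\tau_W$, so $\delta_{\bar k}$ may be replaced by $\partial_{\bar k}$.
\qed

\begin{lem}\label{heat}
Let $W=L_1$ or $\ell_+$. Along (\ref{flow}), for $A,B\in W$ and $C\in W^\perp$,
\[
\partial_tF_{ABC}=\triangle F_{ABC}+O(\tau_W,\partial\tau_W),
\]
where $\triangle$ is the Laplacian of $g$ on functions.
\end{lem}
\pf
For every index $S$, either $S\in W$ or $\bar S\in W^\perp$. So each summand of a contraction $U^SV_S$ contains either a factor $V_S$ with $S\in W$ or a factor $U_S$ with $S\in W^\perp$. We use this remark twice.

Let $K'_{AB}=K_{AB}-a_{AB}$. By Lemma \ref{ids}, $\partial_tF_{ABC}=\pi(a)F_{ABC}+\Lambda(K')_{ABC}$. By Lemma \ref{key}, $K'$ is $O(\tau_W,\partial\tau_W)$ whenever one index is in $W$ and the other is in $W^\perp$. The remark then shows that $K'_A{}^SF_{SBC}$, $K'_B{}^SF_{SCA}$ and $K'_C{}^SF_{SAB}$ are $O(\tau_W,\partial\tau_W)$. Using Lemma \ref{key} in the remaining terms,
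\[
\partial_tF_{ABC}=2\partial_{\bar k}(\partial_AF_{BCk}+\partial_BF_{CAk}+\partial_CF_{ABk})+O(\tau_W,\partial\tau_W).
\]
Now take $P=k\in W$ in (\ref{jac}). By the remark, the right side of (\ref{jac}) is $O(\tau_W)$. So the sum in parentheses is $\partial_kF_{ABC}+O(\tau_W)$. Finally, $2\partial_{\bar k}\partial_k$ differs from $\triangle$ by a first order operator.
\qed

\medskip
Next we identify $a$. The $1$-form $\sigma(Z)=g(\nabla^+_ZX_k,X_{\bar k})$ is the connection form of $\nabla^+-\xi^+$ on $\det T^{1,0}_{J_+}$, so $\rho_+=\I d\sigma$. Let $\theta_\pm=-J_\pm(D_pJ_\pm)E_p$ be the Lee vector fields, and write $\theta=\theta_+$.

\begin{lem}\label{Lee}
We have $a=2\sigma+(\theta^{0,1}-\theta^{1,0})^+$. If $W=L_1$ or $\ell_+$ is involutive at all times, then every time-dependent section $e$ of $W$ satisfies
\begin{equation}\label{vel}
\partial_te=[\theta^+,e]+2\I\,\iota_{\pi(e)}\rho_+\quad\text{modulo }W.
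\end{equation}
\end{lem}
\pf
By (\ref{bis}), $a_\alpha=\sigma(Y_\alpha)$. By (\ref{ppp}) and $f_j=g(D_{X_k}X_j,X_{\bar k})+g(D_{X_{\bar k}}X_j,X_k)$,
\[
a_j=\sigma(X_j)+2g(D_{X_{\bar k}}X_j,X_k)=\sigma(X_j)+g(J_+(D_pJ_+)X_j,E_p)=\sigma(X_j)+g(\theta,X_j).
\]
Since $a$ and $\sigma$ are imaginary, the formula for $a$ follows.

If $\tau_W=0$, Lemma \ref{key} says that $\partial_te=[a,e]$ modulo $W$. Write $a=2\sigma+\theta^+-2(\theta^{1,0})^+$. The last term is a section of $\ell_+\subset W$, so its bracket with $e$ lies in $W$. Finally, $[2\sigma,e]=-2\iota_{\pi(e)}d\sigma=2\I\,\iota_{\pi(e)}\rho_+$.
\qed

\begin{lem}\label{s}
If $H=0$, $J_+=-J_-=J$ and $d\omega=0$, then $\theta=0$ and the right sides of (\ref{flow}) and (\ref{symp}) agree.
\end{lem}
\pf
Here $D_{JX}J=-JD_XJ$ \cite{Ga}. It follows that $\theta=0$ and that $B^1,B^2$ commute with $J$. With $\psi_{XYZ}=g((D_XJ)Y,Z)$, it also gives
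\[
Q(X,Y)=-g((D_pJ)X,JE_q)\,g((D_{JE_q}J)Y,E_p)=-\psi_{pXq}\psi_{qYp}.
\]
The condition $d\omega=0$ reads $\psi_{Xpq}=\psi_{pXq}-\psi_{qXp}$. Hence $B^1=2B^2+2Q$, that is, $Q=\frac12B^1-B^2$. In particular $[Q,J]=0$. Lastly, $\dv\xi^+=\frac12(J\triangle J+(D_pJ)(D_pJ))$ anticommutes with $J$, so $[\dv\xi^+,J]=\triangle J-J(D_pJ)(D_pJ)$.
\qed

\section{Proof of Theorem \ref{main}}\label{pf1}
We begin with existence, in a form that will also give Theorem \ref{main2}. Fix a smooth structure $\bar s=(\bar g,\bar b,\bar J_+,\bar J_-)$. Let $\mathcal E$ be the vector bundle of quadruples $u=(u_0,u_1,u_+,u_-)$, where $u_0$ is a $\bar g$-symmetric endomorphism, $u_1$ is a $2$-form, and $u_\pm$ are $\bar g$-skew endomorphisms anticommuting with $\bar J_\pm$. The formulas
\[
g=\bar g(e^{u_0}\cdot,e^{u_0}\cdot),\qquad b=\bar b+u_1,\qquad J_\pm=e^{-u_0}e^{u_\pm}\bar J_\pm e^{-u_\pm}e^{u_0}
\]
define a fiberwise chart $s=\Psi(u)$ on a ball whose radius depends only on $n$. It covers all structures that are $C^0$-close to $\bar s$. We give $\mathcal E$ the metric induced by $\bar g$, and the metric connection $\bar\nabla$ obtained by projecting the Levi-Civita connection $\bar D$ of $\bar g$.

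\begin{prop}\label{exist}
There is $\epsilon=\epsilon(n)>0$ with the following property. Given $\bar s$ and a bound for $\|H_0\|_{C^2(\bar g)}$, there is $t_*>0$ such that (\ref{flow}) has a smooth solution on $[0,t_*]$ for every smooth initial value $\Psi(u)$ with $|u|\le\epsilon$. Smooth solutions of (\ref{flow}) are determined by their initial values.
\end{prop}
\pf
\emph{Step 1: the gauge.} Following DeTurck, let $Z=g^{pq}(\Gamma_{pq}-\bar\Gamma_{pq})$ and $\zeta=g^{pq}(\bar D_pb)_{q\,\cdot}$, in local coordinates. Add $L_Zg$, $\iota_ZH+d\zeta$ and $L_ZJ_\pm$ to the velocities of $g$, $b$ and $J_\pm$. We call the result the modified flow.

Write $\simeq$ for equality modulo polynomials of degree at most two in the first derivatives of $s$. As for Ricci flow, $\partial_tg\simeq g^{pq}\partial_p\partial_qg$. Next,
\[
(-d^*H)_{jk}\simeq g^{pq}\partial_p(\partial_qb_{jk}+\partial_jb_{kq}+\partial_kb_{qj}),\qquad
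(d\zeta)_{jk}\simeq g^{pq}\partial_p(\partial_jb_{qk}-\partial_kb_{qj}),
\]
so $\partial_tb\simeq g^{pq}\partial_p\partial_qb$. Regard $\Gamma_q=(\Gamma^j_{qk})$ and $\partial Z=(\partial_kZ^j)$ as matrices. Then
\begin{align*}
[\dv\xi^+,J_+]&\simeq g^{pq}\partial_p\partial_qJ_++[g^{pq}\partial_p\Gamma_q-\tfrac12d^*H,\,J_+],\\
-\tfrac12[h,J_+]&\simeq[\partial Z-g^{pq}\partial_p\Gamma_q+\tfrac12d^*H,\,J_+],\\
L_ZJ_+&\simeq-[\partial Z,J_+].
\end{align*}
So $\partial_tJ_+\simeq g^{pq}\partial_p\partial_qJ_+$, and by (\ref{sym}) the same holds for $J_-$.

The modified velocity is tangent to the space of structures. In the chart $\Psi$, the modified flow is therefore the unconstrained, strictly parabolic system
\begin{equation}\label{pde}
\partial_tu=g^{pq}\bar\nabla_p\bar\nabla_qu+G(x,u,\bar\nabla u).
\end{equation}
Here $G$ is a polynomial of degree two in $\bar\nabla u$. Its quadratic coefficients are universal functions of $u$ and of the values of $\bar g,\bar J_\pm$ at $x$. So they and their $u$-derivatives are bounded in terms of $n$. System (\ref{pde}) has a unique solution for a short time.

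\emph{Step 2: estimates.} Below, $C$ depends only on $n$, and $C_*$ depends also on $\bar s$ and on the bound for $H_0$. Let $\square=\partial_t-g^{pq}\bar D_p\bar D_q$. Take $\epsilon$ so small that $\frac12\bar g\le g\le2\bar g$ when $|u|\le2\epsilon$. While $|u|\le2\epsilon$, we have $|G|\le C|\bar\nabla u|^2+C_*$, so for small $\epsilon(n)$,
\[
\square|u|^2\le-\tfrac12|\bar\nabla u|^2+C_*.
\]
By the maximum principle, $|u|^2\le\epsilon^2+C_*t$. Hence $|u|<2\epsilon$ up to the time $t_*=\epsilon^2/C_*$, as long as the solution exists. Differentiating (\ref{pde}) and using Cauchy's inequality,
\[
\square|\bar\nabla u|^2\le-\tfrac12|\bar\nabla^2u|^2+C|\bar\nabla u|^4+C_*.
\]
Let $w=(\epsilon+|u|^2)|\bar\nabla u|^2$. The cross term in $\square w$ is at most
$C\epsilon|\bar\nabla u|^2|\bar\nabla^2u|\le\frac\epsilon2|\bar\nabla^2u|^2+C\epsilon|\bar\nabla u|^4$. Therefore
\[
\square w\le(-\tfrac12+C\epsilon)|\bar\nabla u|^4+C_*(1+|\bar\nabla u|^2),
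\]
which is bounded above if $\epsilon(n)$ is small. So $|\bar\nabla u|$ stays bounded up to time $t_*$. The bound depends on the initial value, but $t_*$ does not.

Each local component of $u$ now solves a uniformly parabolic scalar equation with bounded right side. The Krylov-Safonov, $W^{2,p}$ and Schauder estimates, applied in turn, bound all derivatives of $u$. So the solution exists on $[0,t_*]$.

Pull back $(g,H,J_\pm)$ by the flow of $-Z$, and define $b$ by integrating the skew part of $h$ from its initial value. This gives a solution of (\ref{flow}).

\emph{Step 3: uniqueness.} Given a solution of (\ref{flow}), take $\bar s$ to be its initial value. Solve the harmonic map heat flow from $(M,g(t))$ to $(M,\bar g)$, starting at the identity, for a short time. Push $(g,H,J_\pm)$ forward to $(\tilde g,\tilde H,\tilde J_\pm)$. As for Ricci flow, this adds $L_Z$ to the evolution equations. Let $\tilde b$ solve the linear parabolic equation
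\[
\partial_t\tilde b=-d^*(H_0+d\tilde b)+\tilde Q^{skew}+\iota_Z\tilde H+d\zeta(\tilde b),\qquad \tilde b(0)=\bar b,
\]
in which $\tilde g,\tilde H,\tilde Q,Z$ are given. The closed form $H_0+d\tilde b-\tilde H$ solves the Hodge heat equation and vanishes initially, so it vanishes. Thus $(\tilde g,\tilde b,\tilde J_\pm)$ is the unique solution of the modified flow. The diffeomorphisms are recovered from it as the flow of $-Z$. Hence $(g,H,J_\pm)$, and then $b$, are unique for a short time. The set of times up to which two solutions agree is therefore open as well as closed.
\qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
Existence and uniqueness follow from Proposition \ref{exist}, with $\bar s$ the initial structure.

Let $W=L_1$ or $\ell_+$ be involutive at $t=0$. The function $|\tau_W|^2=\sum|F_{ABC}|^2$, summed over $A,B\in W$ and $C\in W^\perp$, does not depend on the unitary frames. Cover $M$ by finitely many compact sets carrying such frames. On each compact time interval, Lemma \ref{heat} gives
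\[
(\partial_t-\triangle)|\tau_W|^2\le-2|\partial\tau_W|^2+C|\tau_W|(|\tau_W|+|\partial\tau_W|)\le C'|\tau_W|^2.
\]
By the maximum principle, $\tau_W=0$ for all $t$. The cases of $L_2$ and $\ell_-$ follow by (\ref{sym}).

Let $\phi_t$ be the inverse of the flow of $-\theta$, so that $\partial_t\phi_t^*=L_\theta\phi_t^*$. Write $\theta^+=\theta+\lambda$. Solve $\partial_tB=L_\theta B+\iota_\theta H_0-d\lambda$ with $B(0)=0$, and put $\Phi_t=e^{B(t)}\phi_t^*$. Then $\partial_t(\Phi_tv)=[\theta^+,\Phi_tv]$ for every fixed section $v$. Since $[\theta^+,\cdot]$ is a derivation, $\Phi_t$ preserves the bracket. By (\ref{vel}), the sections $e$ of $\Phi_t^{-1}W_t$ satisfy
\[
\partial_te=2\I\,\iota_{\pi(e)}(\phi_t^{-1})^*\rho_+\quad\text{modulo }\Phi_t^{-1}W_t.
\]
So $e^{-2\I\,\Omega_t}\Phi_t^{-1}W_t$ is independent of $t$, which is (\ref{class}). The case of $L_2$ follows by $J_-\mapsto-J_-$. In particular,
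\begin{equation}\label{anchor}
\pi(W_t)=\phi_t^*\pi(W_0).
\end{equation}
The type of $L_1$ is the codimension of $\pi(L_1)$, so it is preserved up to $\phi_t$.

(i) The initial data are fixed by the symmetry $(b,J_+,J_-)\mapsto(-b,-J_-,-J_+)$. By uniqueness, $b=0$ and $J_+=-J_-$ for all $t$. By Lemma \ref{inv}(b), $d\omega_+=0$ for all $t$, and Lemma \ref{s} applies.

(ii) By Lemma \ref{inv}(c), $L_1$ is involutive. By (\ref{anchor}), $T^{1,0}_{J_+(t)}+T^{1,0}_{J_-(t)}=\phi_t^*T^{1,0}_J$. All three bundles have rank $n$, so they coincide.

(iii) By Lemma \ref{inv}(a), $\ell_+$ is involutive and $\xi^+=0$ for all $t$. So $\nabla^+$ is the Bismut connection and $\rho_+=\rho_B$. By (\ref{anchor}), $J_+(t)=\phi_t^*J$, where $J=J_+(0)$. Put $\tilde\omega=(\phi_t^{-1})^*\omega_+$. Then $\Phi_t^{-1}\ell_+=e^{\tilde b-\I\tilde\omega}T^{1,0}_J$ for a real $2$-form $\tilde b$. By (\ref{class}), the forms
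\[
\tilde b-\I\tilde\omega\qquad\text{and}\qquad b(0)-\I\omega_+(0)+2\I\,\Omega_t
\]
have the same $(1,1)$ part. Taking imaginary parts gives $\tilde\omega=\omega_+(0)-2\Omega_t^{(1,1)}$, which is (\ref{pluri}).

(iv) Both $\ell_\pm$ remain involutive, so $Q=0$ and $(g,b)$ solves generalized Ricci flow. By (iii) and (\ref{sym}), $\partial_tJ_\pm=L_{\theta_\pm}J_\pm$. This is the system of \cite{STgk}.
\qed

\begin{rem}\label{rho}
In case (i), $\theta=0$ and $\Phi_t=id$, and $\rho=\rho_+$ is the Chern-Ricci form. So (\ref{class}) and (\ref{symp}) give the familiar equations
\begin{equation}\label{symp2}
\partial_t\omega=-2\rho,\qquad(\partial_tg)^{-J}=-2Ric^{-J}.
\end{equation}
A variation of an almost Hermitian structure is determined by $\partial_t\omega$ and $(\partial_tg)^{-J}$, and its norm is bounded by a multiple of theirs.
\end{rem}

\section{Proof of Theorem \ref{main2} and Theorem \ref{main3}}\label{pf23}
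\noindent\textit{Proof of Theorem \ref{main2}.}
(a) Suppose the integral is finite. Then the metrics $g(t)$ are uniformly equivalent, and $s(t)$ is uniformly Cauchy as $t\to T$. So there is $t_0<T$ such that, with $\bar s=s(t_0)$, every $s(t)$ with $t_0\le t<T$ has the form $\Psi(u)$ with $|u|\le\epsilon$. Let $t_*$ be given by Proposition \ref{exist}. Restarting the flow at a time later than both $t_0$ and $T-t_*$ extends it past $T$, a contradiction. The assertion on symplectic curvature flow follows from (a) and Remark \ref{rho}.

(b) We use Anderson's compactness theorem \cite{An} in the following form. There is $\delta(m)>0$ with this property. Suppose a sequence of closed $m$-manifolds has uniformly bounded $|Ric|$ and diameter, and all its balls of radius at most a fixed $r_0$ have at least $1-\delta$ times the Euclidean volume. Then a subsequence converges in $C^{1,\alpha}$ after pulling back by diffeomorphisms.

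Suppose the supremum in (b) is finite. Then $|\partial_tg|$ is bounded. So for $t_0$ close to $T$, all $g(t)$ with $t\ge t_0$ are as $C^0$-close to $g(t_0)$ as we wish. This gives the diameter and volume hypotheses. Hence there are times $t_\nu\to T$ and diffeomorphisms such that the pull-backs $(g_\nu,H_\nu,J_{\pm,\nu})$ of $(g,H,J_\pm)(t_\nu)$ have $g_\nu$ convergent in $C^{1,\alpha}$. Then $J_{\pm,\nu}$ is bounded in $C^1$, and $H_\nu$ is bounded in $C^0$.

By Hodge theory for a fixed smooth metric, $H_\nu=H_{0,\nu}+db_\nu$. The harmonic forms $H_{0,\nu}$ are bounded in $C^2$, and the forms $b_\nu$ are bounded in $W^{1,p}$ for every $p<\infty$. After passing to a subsequence, $s_\nu=(g_\nu,b_\nu,J_{\pm,\nu})$ is uniformly Cauchy. Apply Proposition \ref{exist} with $\bar s=s_{\nu_0}$ for a large $\nu_0$. For all $\nu\geq\nu_0$, the flow with background form $H_{0,\nu}$ starting at $s_\nu$ exists for a time $t_*$ independent of $\nu$. The equations for $(g,H,J_\pm)$ are diffeomorphism invariant and do not depend on the splitting $H=H_0+db$. So the original solution extends to time $t_\nu+t_*$, which exceeds $T$ for large $\nu$.
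\qed

\begin{rem}
The terms $|DJ_\pm|$ cannot be dropped from (b), even if $Ric$ is replaced by $Rm$. On a flat $T^4$ with $H=0$ and $J_-$ constant, we have $h=0$, and $J_+$ follows the harmonic heat flow. This can blow up in finite time \cite{HL}. We do not know whether these terms can be dropped when $L_1$ is involutive.
\end{rem}

We turn to the gradient question.

\begin{df}\label{grad}
A flow $\partial_ts=\mathcal P(s)$ of tensors on $M$ is a gradient flow modulo diffeomorphisms if there are an isotopy invariant functional $\mathcal F$, positive definite inner products $(\cdot,\cdot)_s$ on the tangent spaces, and vector fields $V(s)$ on $M$, such that
\[
d\mathcal F_s=(\mathcal P(s)+L_{V(s)}s,\ \cdot\ )_s.
\]
These data are only required to be smooth along smooth finite-dimensional families.
\end{df}

Perelman's $\lambda$, with the inner product of $L^2(e^{-f}dV)$ and $V=-\nabla f$, is an example up to a constant factor. We regard (\ref{flow}) here as a flow of $(g,H,J_+,J_-)$.

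Let $e^\kappa+e^{-\kappa}=3$ with $\kappa>0$. Then $\Sigma$ is the quotient of $\mathbb R^3$ by a lattice of translations in $(y,z)$ and by the map $(x,y,z)\mapsto(x+\kappa,e^{-\kappa}y,e^\kappa z)$. On $\Sigma\times\Sigma$ take the global coframe
\[
\eta^1=dx_1,\quad\eta^2=dx_2,\quad\eta^3=e^{x_1}dy_1,\quad\eta^4=e^{-x_1}dz_1,\quad\eta^5=e^{x_2}dy_2,\quad\eta^6=e^{-x_2}dz_2.
\]
For a $\kappa$-periodic function $u(x_1)$, put $\tilde\eta^1=\eta^1+u\eta^4$, $\tilde\eta^3=\eta^3+u\eta^2$, and $\tilde\eta^p=\eta^p$ for the other $p$. Let $s_u$ be the almost Hermitian structure with
\[
g_u=\sum(\tilde\eta^p)^2,\qquad \omega=\tilde\eta^{12}+\tilde\eta^{34}+\tilde\eta^{56}=dx_1\wedge dx_2+dy_1\wedge dz_1+dy_2\wedge dz_2.
\]
It is almost K\"ahler, and $\omega$ does not depend on $u$. For $n>3$, take the product with a flat K\"ahler torus. Write $\eta^p\cdot\eta^q=\eta^p\otimes\eta^q+\eta^q\otimes\eta^p$ and $\chi=\eta^1\cdot\eta^4+\eta^2\cdot\eta^3$. At $s_0$,
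\[
(\eta^1\cdot\eta^4)^{-J}=(\eta^2\cdot\eta^3)^{-J}=\tfrac12\chi.
\]
The tangent vector $v_u=\frac d{dc}\big|_{c=0}s_{cu}$ has $\dot\omega=0$ and $\dot g=u\chi$. Let $\mathcal O$ be the space of all Lie derivatives of $s_0$, and let $\mathcal P$ be the velocity of symplectic curvature flow.

\begin{lem}\label{lin}
We have $\mathcal P(s_0)=0$, and
\[
\frac d{dc}\Big|_{c=0}\mathcal P(s_{cu})=v_{u''+u'-2u}\quad\text{modulo }\mathcal O.
\]
Moreover, $v_u\notin\mathcal O$ if $u\ne0$.
\end{lem}
\pf
We compute both terms of (\ref{symp2}) to first order in $u$.

To this order,
\[
g_u=dx_1^2+dx_2^2+e^{2x_1}(dy_1+\mathcal A)^2+e^{-2x_1}(dz_1+\mathcal A')^2+(\eta^5)^2+(\eta^6)^2,
\]
with $\mathcal A=e^{-x_1}u\,dx_2$ and $\mathcal A'=e^{x_1}u\,dx_1$. This is a metric on a bundle of flat tori of constant volume over the flat $(x_1,x_2)$-torus, with
\[
d\mathcal A=e^{-x_1}(u'-u)\,dx_1\wedge dx_2,\qquad d\mathcal A'=0.
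\]
We use the standard formulas for the Ricci tensor of such a bundle (see \cite{Lo}). The curvature $d\mathcal A$ enters the horizontal and vertical parts quadratically. So these keep their values at $u=0$, which are $-2(dx_1^2+dx_2^2)$ and $0$. The only mixed part is
\[
-2Ric(\partial_{y_1},\cdot)=-d^*(e^{2x_1}d\mathcal A)=e^{x_1}(u''-u)\,dx_2.
\]
Since $dx_1=\tilde\eta^1-u\eta^4$,
\[
-2Ric=4\big((\tilde\eta^1)^2+(\tilde\eta^2)^2\big)-4u\,\eta^1\cdot\eta^4+(u''-u)\,\eta^2\cdot\eta^3.
\]
The first term is invariant under the almost complex structure of $s_u$. Hence
\begin{equation}\label{l1}
-2Ric^{-J}=\tfrac12(u''-5u)\chi.
\end{equation}

Next, to first order,
\begin{gather*}
d\tilde\eta^1=(u'-u)\tilde\eta^{14},\qquad d\tilde\eta^2=0,\qquad d\tilde\eta^3=\tilde\eta^{13}+(u'-u)\tilde\eta^{12}+u\tilde\eta^{34},\\
d\tilde\eta^4=-\tilde\eta^{14},\qquad d\tilde\eta^5=\tilde\eta^{25},\qquad d\tilde\eta^6=-\tilde\eta^{26}.
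\end{gather*}
In the dual frame $E_p$, the Koszul formula gives
\[
g(DE_1,E_2)=\tfrac12(u'-u)\eta^3,\qquad g(DE_3,E_4)=u\eta^3,\qquad g(DE_5,E_6)=0.
\]
The form $\sigma$ is $\I$ times the sum of these three forms, and $\rho=\I d\sigma$. So
\begin{equation}\label{l2}
-2\rho=d\big((u'+u)\eta^3\big).
\end{equation}
In particular $\mathcal P(s_0)=0$.

Let $Z=(u'+u)e^{x_1}\partial_{z_1}$. Then
\[
L_Z\omega=-d\big((u'+u)\eta^3\big),\qquad L_Zg_0=(u''+2u'+u)\,\eta^1\cdot\eta^4.
\]
Adding $L_Zs_0$ to the variation given by (\ref{l1}) and (\ref{l2}), we obtain $\dot\omega=0$ and
\[
\dot g^{-J}=\tfrac12(u''-5u)\chi+\tfrac12(u''+2u'+u)\chi=(u''+u'-2u)\chi.
\]

Finally, at $s_0$ the fields $E_2,E_3$ are divergence free, they annihilate $u$, and $D_{E_2}E_3=D_{E_3}E_2=0$. So $u\,\eta^2\cdot\eta^3$ is divergence free, hence $L^2$-orthogonal to every Lie derivative of $g_0$. Its $L^2$ product with $u\chi$ is $2\int u^2$. So $v_u\notin\mathcal O$ if $u\neq0$.
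\qed

\medskip
\noindent\textit{Proof of Theorem \ref{main3}.}
Suppose that $\mathcal F$, $(\cdot,\cdot)_s$ and $V$ exist, and put $\mathcal G(s)=\mathcal P(s)+L_{V(s)}s$. Since $\mathcal F$ is invariant,
\begin{equation}\label{perp}
(\mathcal G(s),L_Zs)_s=0\quad\text{for all }s\text{ and all vector fields }Z.
\end{equation}
Let $V_0=V(s_0)$. Then $\mathcal G(s_0)=L_{V_0}s_0$, so (\ref{perp}) gives $\mathcal G(s_0)=0$. Thus $V_0$ is a Killing field. Since $Ric(g_0)\le0$, it is parallel by Bochner's theorem. The coordinate planes of $\Sigma$ diagonalize its curvature operator with eigenvalues $-1,-1,1$, so a parallel field is tangent to the flat torus factor. Therefore $L_{V_0}v_u=0$.

Let $u$ range over the plane spanned by $\cos mx_1$ and $\sin mx_1$, where $m=2\pi/\kappa$. Put $\mathcal Sv_u=\frac d{dc}\big|_{c=0}\mathcal G(s_{cu})$. We have three facts.
\begin{enumerate}
\item[(1)] $\mathcal Sv_u\in v_{u''+u'-2u}+\mathcal O$, by Lemma \ref{lin} and $L_{V_0}v_u=0$.
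\item[(2)] $\mathcal Sv_u\perp\mathcal O$, by differentiating (\ref{perp}) and using $\mathcal G(s_0)=0$.
\item[(3)] $(\mathcal Sv_u,v_w)_{s_0}$ is symmetric in $u,w$, because it is the Hessian of $u\mapsto\mathcal F(s_u)$ at $0$.
\end{enumerate}
Complexify, and extend the inner product to a Hermitian one. Take
\[
u=e^{\I mx_1},\qquad \mu=-m^2-2+\I m,\qquad v=\mu^{-1}\mathcal Sv_u.
\]
By (1), $v\in v_u+\mathcal O$, so $v\ne0$ by Lemma \ref{lin}. By (2), $v\perp\mathcal O$. Hence
\[
(\mathcal Sv_u,v_u)=\mu(v,v_u)=\mu(v,v).
\]
The left side is real by (3), but $\mu$ is not real. This is a contradiction.

Now suppose that a flow on a larger space restricts to symplectic curvature flow and is a gradient flow modulo diffeomorphisms. At an almost K\"ahler structure, its gradient is tangent to the space of almost K\"ahler structures. Restricting $\mathcal F$, the inner products and $V$ to that space contradicts what we have just proved.
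\qed

\begin{rem}
The proof uses only one stationary solution, so Theorem \ref{main3} also holds in any neighborhood of $s_0$ and within the class $[\omega]$. It does not exclude a monotone quantity whose gradient is different from the flow. It also leaves dimension four open, where compact static solutions are K\"ahler-Einstein \cite{STsymp}.
\end{rem}

\end{document}
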